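# A short proof of the rational Gelfand equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Januszewski proved that Gelfand's quiver description of Harish-Chandra modules for $\mathrm{SL}_2(\mathbb R)$ holds over every field of characteristic zero. We give a short, self-contained proof. One rescaling of the raising and lowering operators handles the Gelfand quiver, the cyclic quiver, and the split and non-split cases at once. We recover Januszewski's specific functor, find a closed formula for his unipotent stabilization, and extend the equivalence to quaternionic forms.

## 1. Introduction

**Known results.** Fix an integer $\ell\ge0$. Consider the Harish-Chandra modules for $\mathrm{SL}_2(\mathbb R)$ on which the Casimir element has generalized eigenvalue $\ell^2$ and $-1$ acts by $(-1)^{\ell-1}$. Over $\mathbb C$ they correspond to nilpotent representations of the Gelfand quiver if $\ell\geq1$, and of the cyclic quiver with two vertices if $\ell=0$. This goes back to Gelfand [G]; see [ABR, §1] for a proof.

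Januszewski [J, Theorems A and B] proved the equivalence over every field of characteristic zero, using quiver representations with a semilinear Galois action. Burban and Drozd [BD] treat the case $\ell=1$ over $\mathbb R$ by categorical Galois descent from the complex equivalence. To my knowledge, [J] contains the only previous proof of the general theorem.

The main difficulty appears for $\ell\ge2$. The usual functor keeps the weight spaces of weights $-\ell-1$, $1-\ell$ and $\ell+1$. Conjugation sends weight $n$ to weight $-n$, so it does not preserve the middle space.

In [J] this is repaired by an iteration called unipotent stabilization. The proof first establishes the split equivalence. It develops the convergence and naturality of the iteration and a calculus of square roots of operators. It then proves fullness by descent, and essential surjectivity with three square-root corrections. The case $\ell=0$ has a separate proof.

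**What is new.** We work with a functor $P$ in the opposite direction, which repeats each vertex space along an interval of weights. It singles out no weight, so it commutes with conjugation exactly.

1. One short proposition (§3) shows that $P$ is essentially surjective, and bijective on both linear and semilinear maps. The rational equivalence follows at once for all fields and all $\ell\ge 0$. The proof uses no iteration and does not assume the complex equivalence. The formulas for $P$ are polynomial, except for one binomial series when $\ell$ is even and positive.
2. A computation with one scalar power series (§4) shows that the functor of [J] is well defined and quasi-inverse to $P$. It also evaluates the stabilization in closed form.
3. The same proposition describes the blocks for quaternionic forms of $\mathrm{SL}_2$ (§6), which are not treated in [J].

The species formulation in [J, Theorem A] is proved directly in §5. We take only definitions from [J].

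**Credit.** Identifying weight spaces along invertible operators is a classical technique; see [DGO]. Modules with repeated vertex spaces serve as witnesses for essential surjectivity in [ABR] and [J], and those in [J] are already symmetric under $n\mapsto-n$. For $\ell=0$ they are our $P(V)$. For $\ell\ge1$ they use the factorization $C-j^2=(\sqrt C+j)(\sqrt C-j)$ in the role of (3) below. The simplification is to use such a factorization as a normal form for all modules and all maps, which makes the other steps unnecessary.

## 2. Definitions and statement

Let $E$ be a field of characteristic zero and $L/E$ an extension of degree $1$ or $2$. If $L\ne E$, then *semilinear* refers to the non-trivial automorphism $\alpha\mapsto\bar\alpha$. If $L=E$, everything about semilinear maps is to be omitted.

### Modules

Let $H,X,Y$ be a basis of $\mathfrak{sl}_2(L)$ with $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. The Casimir element is
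$$C=(H-1)^2+4XY=(H+1)^2+4YX .$$
A *weight* is an integer $n\equiv\ell+1 \pmod 2$. An *edge* is an integer $j\equiv\ell\pmod 2$; it joins the weights $j-1$ and $j+1$. Put
$$t=\frac{C-\ell^2}{4},\qquad q_j=t+\frac{\ell^2-j^2}{4}.$$

Let $\mathcal M$ be the category of finitely generated $\mathfrak{sl}_2(L)$-modules $M=\bigoplus_n M_n$, summed over the weights, such that $H=n$ on $M_n$, each $M_n$ is finite-dimensional, and $t$ is nilpotent. A *flip* $f\colon M\to M'$ is a semilinear map with
$$f(M_n)\subseteq M'_{-n},\qquad fX=Yf,\qquad fY=Xf .$$
Let $\mathcal M_{L/E}$ be the category of pairs $(M,c)$, where $c\colon M\to M$ is a flip with $c^2=1$. Morphisms must commute with $c$. For $L=E$ put $\mathcal M_{L/E}=\mathcal M$.

For $L=E(i)$ with $i^2=-1$, this is the block $\mathrm{HC}_{\ell^2}(\mathfrak{sl}_2,\mathrm{SO}(2))_E$ of [J]. That block consists of the finitely generated admissible $(\mathfrak{sl}_2,\mathrm{SO}(2))$-modules over $E$ on which $t$ is nilpotent and $-1$ acts by $(-1)^{\ell-1}$. To see the identification, take
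$$H=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad X=\frac12\begin{pmatrix}1&-i\\-i&-1\end{pmatrix},\quad Y=\frac12\begin{pmatrix}1&i\\i&-1\end{pmatrix}.$$
Over $L$ the torus $\mathrm{SO}(2)$ splits. A compatible action of it is a $\mathbb Z$-grading with $H=n$ in degree $n$, so the block over $L$ is $\mathcal M$.

If $L\neq E$, an $E$-vector space is the same as an $L$-vector space $M$ with a semilinear involution $c$, since $M=M^c\oplus iM^c$. The Lie algebra action and the torus coaction descend to $M^c$ exactly when they commute with conjugation. Conjugation swaps $X$ and $Y$, negates $H$, and inverts the characters of the torus. So the condition is that $c$ be a flip. Finite generation and nilpotence are unaffected by extending scalars to $L$, and admissibility is defined over $L$.

For a general quadratic extension $L/E$, the category $\mathcal M_{L/E}$ is the twisted form defined in [J].

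### Quivers

For $\ell\ge1$ take the Gelfand quiver. It has vertices $-,\star,+$, arrows $a_\pm\colon\pm\to\star$ and $b_\pm\colon\star\to\pm$, and the relation $a_-b_-=a_+b_+$. Its *reflection* interchanges the signs on vertices and arrows.

For $\ell=0$ take the cyclic quiver, with arrows $a\colon-\to+$ and $b\colon+\to-$. Its reflection interchanges the two vertices and the two arrows.

Let $\mathcal V$ be the category of finite-dimensional representations $V=\bigoplus_vV_v$ over $L$ that satisfy the relation and are nilpotent, meaning that all sufficiently long paths act as zero. A *flip* $f\colon V\to V'$ is a semilinear map with $f(V_v)\subseteq V'_{\bar v}$ and $fe=\bar ef$ for all vertices $v$ and arrows $e$. Here the bar denotes the reflection.

Let $\mathcal V_{L/E}$ be the category of pairs $(V,\varphi)$, where $\varphi\colon V\to V$ is a flip with $\varphi^2=1$. Morphisms must commute with $\varphi$. For $L=E$ put $\mathcal V_{L/E}=\mathcal V$. This category is abelian, with kernels and cokernels taken at each vertex. For $L=E(i)$ it is by definition the category $\mathrm{Rep}^{\mathrm{nil}}(\Gamma_E)$ of [J].

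### Januszewski's functor

For $\ell=0$, the representation $\mathbf E(M,c)$ has spaces $M_{-1},M_1$, arrows $a=X$ and $b=Y$, and flip $c$.

For $\ell\ge1$ put
$$\gamma=(\ell-1)!,\qquad X_\star=\gamma^{-1}X^{\ell-1}\colon M_{1-\ell}\to M_{\ell-1},\qquad u=\gamma^{-2}\prod_{|j|<\ell}q_j ,$$
where $j$ runs over edges. Then $\mathbf E(M,c)$ has the spaces $M_{-\ell-1},M_{1-\ell},M_{\ell+1}$ at $-,\star,+$, and the arrows
$$(a_-,\ b_-,\ a_+,\ b_+)=(X,\ Y,\ X_\star^{-1}Y,\ XX_\star).$$
Its flip is the eventual value $S_\infty$ of the following sequence of operators on the sum of the three spaces:
$$S_0=(cu,\ cX_\star,\ c),\qquad S_{k+1}=\tfrac12\left(S_k+S_k^{-1}\right).$$
This is unipotent stabilization. In [J] it is written for the linear maps $(\psi_-,\psi_\star,\psi_+)=(u,X_\star,1)$, as the recursion $\psi_v\mapsto\frac12\big(\psi_v+(c\psi_{\bar v}c)^{-1}\big)$. Composing with $c$ gives the form above.

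On morphisms, $\mathbf E$ is restriction. We do not assume that the inverses exist or that the sequence becomes constant.

**Theorem.** *Let $E$ be a field of characteristic zero, let $[L:E]\le2$, and let $\ell\ge0$.*

*(a) The functor $P$ of §3 is an $E$-linear equivalence of abelian categories $\mathcal V_{L/E}\to\mathcal M_{L/E}$.*

*(b) The functor $\mathbf E\colon\mathcal M_{L/E}\to\mathcal V_{L/E}$ is well defined and quasi-inverse to $P$. In particular, it is an equivalence of abelian categories.*

*(c) If $L\ne E$, then $\mathcal V_{L/E}$ is equivalent to the category of nilpotent representations of the associated species, with its relation when $\ell\ge1$ (see §5).*

For $L=E(i)$, part (b) is Theorem B of [J]. For $L/E=\mathbb Q(i)/\mathbb Q$, parts (b) and (c) give Theorem A. For general $L$, part (b) is the theorem on twisted forms in [J].

## 3. Proof of (a)

### The operator $t$ on both sides

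The two formulas for $C$ show that, in any $M\in\mathcal M$ and for any edge $j$,
$$XY=q_j\ \text{ on }M_{j+1},\qquad YX=q_j\ \text{ on }M_{j-1}.\tag{1}$$
Call $j$ a *break* if $j=\pm\ell$, and *regular* otherwise. At a break, $q_j=t$. At a regular edge, $q_j$ is a unit of the formal power series ring $R=\mathbb Q[[t]]$.

The breaks cut the weights into the intervals $n<-\ell$, $|n|<\ell$ and $n>\ell$. The middle one is absent if $\ell=0$. Identify these intervals with the vertices $-,\star,+$, and write $[n]$ for the interval containing $n$.

Each break $j$ is then crossed by two arrows, $x_j\colon[j-1]\to[j+1]$ and $y_j\colon[j+1]\to[j-1]$. Explicitly,
$$(x_{-\ell},y_{-\ell},x_\ell,y_\ell)=(a_-,b_-,b_+,a_+)\ \text{ if }\ell\geq 1,\qquad (x_0,y_0)=(a,b)\ \text{ if }\ell=0.$$
The reflection interchanges $x_j$ and $y_{-j}$.

A representation $V$ satisfies the relation (an empty condition if $\ell=0$) exactly when there is an operator $t$ on $V$ such that, at each break $j$,
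$$x_jy_j=t\ \text{ on }V_{[j+1]},\qquad y_jx_j=t\ \text{ on }V_{[j-1]}.\tag{2}$$
This operator is unique. It commutes with the arrows, because $tx_j=x_jy_jx_j=x_jt$, and likewise for $y_j$. Every path of length at least $3$ contains two consecutive opposite arrows, which together act as $t$. Hence a path of length at least $2k+1$ acts as $t^k$ times another path. So $V$ is nilpotent if and only if $t$ is.

Thus $R$ acts on all objects of $\mathcal M$ and $\mathcal V$. The operators $X,Y$, the arrows and all morphisms are $R$-linear. Flips are $R$-linear too: they are $\mathbb Q$-linear, and they commute with $t$ by (1), (2) and $q_j=q_{-j}$.

### The functor

For each regular edge $j$ define a unit $p_j\in R$ by
$$p_j=1\quad(j>0),\qquad p_j=q_j\quad(j<0),\qquad p_0=\frac\ell2\sum_{k\ge0}\binom{1/2}{k}\Big(\frac{4t}{\ell^2}\Big)^k .$$
The last formula is needed only if $0$ is a regular edge, that is, if $\ell$ is even and positive. In all cases
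$$p_j\,p_{-j}=q_j.\tag{3}$$

For $V\in\mathcal V$ put $P(V)_n=V_{[n]}$, and let $H$ act on this space by $n$. Across the edge $j$, define $X\colon P(V)_{j-1}\to P(V)_{j+1}$ and $Y\colon P(V)_{j+1}\to P(V)_{j-1}$ by
$$(X,Y)=\begin{cases}(x_j,\ y_j)&\text{if $j$ is a break,}\\ (p_j,\ p_{-j})&\text{if $j$ is regular.}\end{cases}\tag{4}$$
By (2) and (3), the equations (1) hold with the operator $t$ of $V$. Therefore, in weight $n$,
$$[X,Y]=q_{n-1}-q_{n+1}=n,\qquad C=(n-1)^2+4q_{n-1}=\ell^2+4t .$$
So $P(V)$ is an $\mathfrak{sl}_2$-module, and the two meanings of $t$ agree on it. Since $X$ and $Y$ are bijective across regular edges, $P(V)$ is generated by one weight space from each interval. Hence $P(V)\in\mathcal M$.

For a morphism or flip $f\colon V\to V'$, let $P(f)$ be $f$ on each weight space. It sends weight $n$ to weight $n$ if $f$ is a morphism, and to weight $-n$ if $f$ is a flip. In (4), the operator $X$ across $j$ and the operator $Y$ across $-j$ are either mirror-image arrows or the same element $p_j$ of $R$. So $P(f)$ is again a morphism or a flip, respectively. Clearly $P$ is $E$-linear and respects identities and all composites of morphisms and flips.

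**Proposition.** *(i) Every $M\in\mathcal M$ is isomorphic to some $P(V)$.*

*(ii) Every morphism, respectively flip, $g\colon P(V)\to P(V')$ equals $P(f)$ for a unique morphism, respectively flip, $f\colon V\to V'$.*

*Proof.* (i) For a regular edge $j$, equations (1) and (3) show that
$$p_j^{-1}X\colon M_{j-1}\to M_{j+1}\qquad\text{and}\qquad p_{-j}^{-1}Y\colon M_{j+1}\to M_{j-1}$$
are mutually inverse $R$-linear maps. Use them to identify all the weight spaces in an interval $v$ with one space $V_v$. After this identification, $(X,Y)=(p_j,p_{-j})$ across every regular edge.

Define $x_j,y_j$ to be $X,Y$ across the break $j$. Then (1) gives (2), with $t$ nilpotent. So $V\in\mathcal V$, and we have identified $M$ with $P(V)$.

(ii) Let $g_n$ be the restriction of $g$ to $P(V)_n=V_{[n]}$, and let $j$ be regular. In weight $j-1$, the equation $gX=Xg$ for a morphism and the equation $gX=Yg$ for a flip both read
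$$g_{j+1}\,p_j=p_j\,g_{j-1}.$$
Since $g$ is $R$-linear and $p_j$ is a unit, $g_{j+1}=g_{j-1}$. Hence $g_n=f_{[n]}$ for a unique family of maps $f_v$. The equations satisfied by $g$ across the breaks say exactly that $f$ is a morphism, respectively a flip. ∎

For $L=E$ this proves (a). For $L\ne E$ put $P(V,\varphi)=(P(V),P(\varphi))$.

Given $(M,c)\in\mathcal M_{L/E}$, we may assume $M=P(V)$ by (i). By (ii), $c=P(\varphi)$ for a flip $\varphi$, and $P(\varphi^2)=c^2=1$ forces $\varphi^2=1$. So $P$ is essentially surjective.

Also by (ii), the equation $P(f)P(\varphi)=P(\varphi')P(f)$ holds if and only if $f\varphi=\varphi'f$. So $P$ is fully faithful. Since $\mathcal V_{L/E}$ is abelian, so is $\mathcal M_{L/E}$, and the equivalence is exact. This proves (a). ∎

## 4. Proof of (b)

The formulas defining $\mathbf E$ involve only $X,Y,t,c$ and the grading, so isomorphisms preserve them. By (a), it is enough to evaluate them on the objects $P(V,\varphi)$ and the morphisms $P(f)$, and to show that $\mathbf EP\cong\mathrm{id}$.

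For $\ell=0$ we have $\mathbf EP=\mathrm{id}$ by definition.

Let $\ell\ge1$. By (4), the map $X_\star$ is multiplication on $V_\star$ by
$$w=\gamma^{-1}\prod_{|j|<\ell}p_j\in R^\times .$$
By (3), $w^2=u$. As $j$ runs over the edges with $|j|<\ell$, both $(\ell+j)/2$ and $(\ell-j)/2$ run over $1,\dots,\ell-1$. Their product is $q_j(0)$, so $u(0)=1$. Each factor $p_j$ of $w$ has positive constant term, so $w(0)=1$.

Thus $\mathbf EP(V,\varphi)$ has the vertex spaces of $V$, the arrows $(a_-,\,b_-,\,w^{-1}a_+,\,wb_+)$, and the initial operator
$$S_0=(w^2\varphi,\ w\varphi,\ \varphi)\quad\text{on }(V_-,V_\star,V_+).$$
Let $D$ be the identity on $V_-\oplus V_\star$ and multiplication by $w^{-1}$ on $V_+$. Conjugation by $D$ turns the four arrows into those of $V$, and
$$DS_0D^{-1}=w\varphi .$$
Since $\varphi$ is an $R$-linear involution, induction gives $DS_kD^{-1}=w_k\varphi$, where
$$w_0=w,\qquad w_{k+1}=\tfrac12\left(w_k+w_k^{-1}\right)=1+\frac{(w_k-1)^2}{2w_k}.$$
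Hence $w_k\equiv1\pmod{t^{2^k}}$. So every $S_k$ is invertible, and $DS_kD^{-1}=\varphi$ as soon as $t^{2^k}V=0$.

It follows that $\mathbf EP(V,\varphi)$ is a well-defined object of $\mathcal V_{L/E}$, and that $D$ is an isomorphism from it to $(V,\varphi)$. Finally, $\mathbf EP(f)$ is $f$ on each vertex space, and $f$ commutes with $D$ by $R$-linearity. So $\mathbf E$ is a functor and $D\colon\mathbf EP\to\mathrm{id}$ is a natural isomorphism. This proves (b). ∎

**Remark.** The computation gives the closed formula
$$S_\infty=u^{-1/2}S_0,\qquad\text{with } S_0^2=u,$$
where $u^{1/2}=w$ is the square root with constant term $1$. Unipotent stabilization is thus an algebraic instance of the Newton iteration for Roberts's matrix sign function. The closed formula is the analogue of Higham's identity $\operatorname{sign}(A)=A(A^2)^{-1/2}$ [Hi].

## 5. Proof of (c)

Let $L\ne E$, and choose $\zeta\in L^\times$ with $\bar\zeta=-\zeta$. We spell out the species categories of [J] and the functors to them.

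**The case $\ell=0$.** The species has one vertex, with field $L$, and the bimodule $L$ twisted by conjugation. A representation is a finite-dimensional $L$-space $U$ with a semilinear endomorphism $h$. It is nilpotent if $h$ is.

Send $(V,\varphi)$ to $(U,h)=(V_-,\varphi a)$. The map $\varphi$ identifies $V_+$ with the conjugate space of $U$, and then $a=\varphi h$ and $b=\varphi a\varphi$. These formulas define a quasi-inverse. The nilpotence conditions agree because $h^2=ba$.

**The case $\ell\ge1$.** The species has vertex fields $E$ and $L$, and the bimodule $L$ in each direction. A representation consists of finite-dimensional spaces $W$ over $E$ and $U$ over $L$, an $L$-linear map $g\colon L\otimes_EW\to U$, and an $E$-linear map $h\colon U\to W$. The relation is
$$hg(\zeta m)=0\qquad\text{for all } m\in W.$$
Nilpotence means that all sufficiently long alternating composites of $h$ and the maps $m\mapsto g(\alpha m)$, for $\alpha\in L$, vanish. The relation gives $hg(\alpha m)=\frac12(\alpha+\bar\alpha)\,hg(m)$. So, given the relation, nilpotence just means that $hg|_W$ is nilpotent.

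Send $(V,\varphi)$ to
$$W=V_\star^{\varphi},\qquad U=V_-,\qquad g=b_-,\qquad h=(1+\varphi)a_- ,$$
using $V_\star=L\otimes_EW$.

First ignore the relations and nilpotence on both sides. As before, $\varphi$ identifies $V_+$ with the conjugate space of $U$, and it forces $a_+=\varphi a_-\varphi$ and $b_+=\varphi b_-\varphi$. So $(V,\varphi)$ amounts to the spaces $W,U$ together with arbitrary $L$-linear maps $a_-,b_-$. The assignment $a_-\mapsto h$ is a natural bijection
$$\operatorname{Hom}_L(U,L\otimes_EW)\to\operatorname{Hom}_E(U,W),$$
with inverse given by $a_-(z)=\frac12\big(h(z)+\zeta^{-1}h(\zeta z)\big)$. Hence the functor is an equivalence between the unrestricted categories.

It remains to match the conditions. For $m\in W$ and $\alpha\in L$,
$$hg(\alpha m)=\alpha\,a_-b_-m+\bar\alpha\,a_+b_+m .$$
Taking $\alpha=\zeta$ shows that the two relations correspond. When they hold, taking $\alpha=1$ gives $hg|_W=2t|_W$. Finally, $t$ is nilpotent on $V$ if and only if it is nilpotent on $V_\star$, since $t^{k+1}=b_\pm t^ka_\pm$ on $V_\pm$. This proves (c). ∎

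## 6. Quaternionic forms

This section is not needed for the Theorem. Let $L/E$ be quadratic, let $\delta\in E^\times$, and consider the quaternion algebra
$$B=\left\{\begin{pmatrix}\alpha&\delta\beta\\ \bar\beta&\bar\alpha\end{pmatrix}:\alpha,\beta\in L\right\}.$$
Let $\mathfrak g$ be its trace-zero part, and let $K$ be the norm-one torus of its diagonal subfield. Over $L$, the pair $(\mathfrak g,K)$ becomes $\mathfrak{sl}_2$ with its diagonal torus. Define the block $\mathrm{HC}_{\ell^2}(\mathfrak g,K)_E$ as in §2.

**Corollary.** *Put $\varepsilon=1$ if $\ell$ is odd and $\varepsilon=\delta$ if $\ell$ is even. Then $\mathrm{HC}_{\ell^2}(\mathfrak g,K)_E$ is equivalent to the category of pairs $(V,\varphi)$, where $V\in\mathcal V$ and $\varphi\colon V\to V$ is a flip with $\varphi^2=\varepsilon$.*

*Proof.* Take $H=e_{11}-e_{22}$, $X=e_{12}$ and $Y=e_{21}$. The conjugation of $M_2(L)=L\otimes_EB$ that fixes $B$ sends $H,X,Y$ to $-H,\ \delta^{-1}Y,\ \delta X$. By descent as in §2, an object of the block is a module $M\in\mathcal M$ with a semilinear involution $c$ such that
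$$c(M_n)=M_{-n},\qquad cX=\delta^{-1}Yc,\qquad cY=\delta Xc .$$
Put $c'=\delta^{\lceil n/2\rceil}c$ on $M_n$. The sum $\lceil n/2\rceil+\lceil -n/2\rceil$ is $0$ for even $n$ and $1$ for odd $n$. So the conditions on $c$ say exactly that $c'$ is a flip with $c'^2=\varepsilon$. The argument following the Proposition now applies, with $\varepsilon$ in place of $1$. ∎
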